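\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Maximum partition noise of photo-created electron-hole pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest partition noise that an unbiased two-terminal
conductor can produce for a given absorbed radiofrequency power. The
maximum runs over all conductors and periodic drives allowed by
scattering theory, and is found exactly at every temperature, frequency
and power. It is reached by a half-transmitting quantum point contact
with energy-selective modulation of its two inputs. Any conductor that
reaches it has zero mean current at every instant. At high power the
maximum is $\pi/\sqrt3$ times the noise of the same contact under a sine
voltage. A frequency-independent form of the bound also covers dc bias
and unequal temperatures.
\end{abstract}

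\maketitle

How much partition noise can a given radiofrequency (rf) power produce
in a conductor that carries no current? This letter gives the exact
answer for independent electrons. We prove an upper limit valid for
every periodic drive, and we show that it is attained at all
temperatures, frequencies and powers.

Photo-assisted shot noise was predicted in
Refs.~\cite{Lesovik,Pedersen} and first seen in a diffusive wire
\cite{Schoelkopf}. Reydellet \textit{et al.}~\cite{Reydellet} then
showed that a quantum point contact (QPC) under a sine voltage
partitions electron-hole pairs at zero dc current, and measured the
factor $D(1-D)$ expected at transmission $D$. Since then the noise has
been resolved into elementary pair events \cite{Vanevic}, its
large-amplitude scaling has been derived \cite{Tierz}, and shaped
voltages have been used to reduce it \cite{LLL,Gabelli,Dubois}.

General constraints are known as well. Dissipation and noise have been
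studied together in adiabatic pumps \cite{Avron,MB02}, and the noise of
driven conductors has been bounded from below \cite{Potanina,Blasi}.
Upper bounds were obtained first for static conductors
\cite{Eriksson,TS}. The work closest to ours is that of Tesser, Balduque
and Splettstoesser \cite{TBS}, who bound the excess noise of any driven
conductor by weighted sideband currents. Their bound takes the form of a
dissipated power when the temperature difference is large, but that form
diverges for equal temperatures. To our knowledge the maximum noise at
given power has not been determined. Here we obtain it, together with
the electron distribution that produces it.

An example shows what must be optimized. Take one mode and two energies
$l$ photons apart, with occupations $f_1>f_2$. In each of the two
incoming channels, let the drive exchange these energies with
probability $r$, the amplitudes having opposite signs in the two
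channels. The channels then meet on a QPC with $D=1/2$. The coherence
between the two energies cancels within each output and survives only
between the outputs. According to Eq.~(\ref{xw}) below, the variance of
the transferred electron number and the energy, in units of $h\nu$,
increase by
\begin{equation}
X=2r(1-r)(f_1-f_2)^2,\quad W=2rl(f_1-f_2).
\label{pair}
\end{equation}
Pairs close to the Fermi level are cheap, but their noise saturates at
$r=1/2$ and is degraded by temperature. The power must therefore be
shared among many energies, which a general drive mixes coherently.

We now define the problem. Two leads $L$ and $R$, with $N$ modes each
(spin included), join the conductor to reservoirs with a common Fermi
level and temperature $T>0$. Energies are counted from the Fermi level
in units of $h\nu$, so that $f(E)=1/(1+e^{E/\tau})$ with
$\tau=k_BT/h\nu$. A drive of period $1/\nu$ only couples the rungs
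$E_n=\varepsilon+n$ of one ladder, with $|\varepsilon|<1/2$. On each
ladder the conductor is described by a unitary Floquet matrix
$\mathsf S(\varepsilon)$ \cite{MB04}. Its indices $i,j$ specify a lead,
a mode and a rung.

We admit every such matrix, with arbitrary energy dependence, under two
conditions on $p_{ij}=|\mathsf S_{ij}|^2$. First, the probabilities of
exchanging $l$ photons are bounded by numbers $q_l$ with
$\sum_l l^2q_l<\infty$. This makes the sums below converge absolutely.
Second, the conductor creates no charge: across a cut between two rungs,
the $p_{ij}$ of upward and of downward transitions have equal totals.
Unitarity guarantees this if the band has a bottom, however deep. As the
rows and columns of $p_{ij}$ sum to one, it follows that
\begin{equation}
\sum_{ij}p_{ij}(g_j-g_i)=0
\label{balance}
\end{equation}
whenever $g$ is a step function of the rung plus a summable sequence.

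The zero-frequency noise is \cite{MB04,Blasi}
\begin{equation}
S_I=2e^2\nu\int d\varepsilon\sum_{ij}|Q_{ij}|^2f_i(1-f_j),
\end{equation}
where $f_i=f(E_i)$, $Q=\mathsf S^\dagger\Pi\mathsf S-\Pi$, and $\Pi$
projects on lead $L$. Let $F=\mathrm{diag}(f_i)$, and write
$\|\cdot\|^2$ for the sum of the squared moduli of the matrix elements.
Symmetrizing in $i$ and $j$ turns the double sum into
$\sum_i(Q^2)_{ii}f_i(1-f_i)+\frac12\|[F,Q]\|^2$. Here $(Q^2)_{ii}$ is
the probability that state $i$ is transmitted. The first term thus gives
the Johnson-Nyquist noise $4k_BTG$, with $G=(G_L+G_R)/2$, where $G_\beta$
is the conductance under irradiation for a shift of the Fermi level of
reservoir $\beta$.

The second term is the partition noise, $S_{\rm ex}=S_I-4k_BTG$.
Introduce the outgoing correlation matrix
$C=\mathsf SF\mathsf S^\dagger$ and its change $\Delta=C-F$. Since
$[F,Q]=\mathsf S^\dagger[C,\Pi]\mathsf S$, the partition noise and the
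power $P$ absorbed by the electrons are
\begin{align}
x&\equiv\frac{S_{\rm ex}}{2Ne^2\nu}=\frac1N\int d\varepsilon\,X,
& X&=\|C_{LR}\|^2,\nonumber\\
w&\equiv\frac{P}{Nh\nu^2}=\frac1N\int d\varepsilon\,W,
& W&=\sum_iE_i\Delta_{ii}.
\label{xw}
\end{align}
We seek the largest $x$ at given $w$.

The answer is obtained by replacing the steep part of the Fermi function
with a straight line of slope $-\kappa$, where
$0<\kappa\le\kappa_{\max}=\tanh(1/4\tau)$. On a given ladder let $B_M$
be the set of the $M$ rungs nearest to the Fermi level. Denote by
$E^{(M)}$ the most distant of them, and by $\bar E_M$ and $\bar f_M$ the
means of $E$ and $f$ over $B_M$. For $M\ge2$ define
\begin{equation}
\kappa_M=\frac{2\,|f(E^{(M)})-\bar f_M|}{M-1}.
\label{kM}
\end{equation}
Take the largest $M$ with $\kappa_M>\kappa$, or $M=1$ if there is none,
and set
\begin{equation}
c_n=\begin{cases}\bar f_M-\kappa(E_n-\bar E_M)&\text{on }B_M,\\
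f_n=f(E_n)&\text{elsewhere.}\end{cases}
\label{profile}
\end{equation}
This profile defines the curve
\begin{align}
w(\kappa)&=2\int_{-1/2}^{1/2}d\varepsilon\sum_nE_n(c_n-f_n),\nonumber\\
x(\kappa)&=\int_{-1/2}^{1/2}d\varepsilon\sum_n(f_n^2-c_n^2).
\label{main}
\end{align}
Our main result is the following. \textit{Every positive power equals
$w(\kappa)$ for some $\kappa$, and the maximum of $x$ at that power is
exactly $x(\kappa)$. It is attained by a static QPC with $D=1/2$ whose
incoming channels are suitably modulated. In every conductor attaining
it, each lead receives the stationary distribution (\ref{profile}), and
the mean current vanishes at all times.}

The proof starts from an identity. We have
$\|\Delta\|^2=\sum_{ij}p_{ij}(f_j-f_i)^2$ and
$\Delta_{ii}=\sum_jp_{ij}(f_j-f_i)$. Equation~(\ref{balance}) with
$g=f^2$ then gives $\|\Delta\|^2=-2\sum_if_i\Delta_{ii}$, that is,
\begin{equation}
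X=-\frac12\sum_{\beta=L,R}\|\Delta_{\beta\beta}\|^2-\sum_if_i\Delta_{ii}.
\label{sumrule}
\end{equation}
Dropping the first term would give the starting inequality of
Ref.~\cite{TBS}, averaged over the leads. We keep that term.

Let $R_k$ be the sum of $\Delta_{ii}$ over all states above rung $k$. It
equals $\sum p_{ij}f_j$ over the upward transitions across the cut above
$k$, minus the same sum over the downward ones. The two sets have equal
total weight, and the upward transitions start from larger occupations.
Hence $R_k\ge0$, which expresses the passivity of thermal states
\cite{Pusz}.

For the moment let $c$ be any sequence that differs from $f$ on finitely
many rungs. Write $\hat c$ for the corresponding diagonal matrix in one
lead, and put $z_n=c_n+\kappa E_n$. Subtract $\kappa W$ from
Eq.~(\ref{sumrule}) and complete the square. The remaining term
$\sum_iz_i\Delta_{ii}$ can be summed by parts, because
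$\sum_i\Delta_{ii}=0$. The result is
\begin{align}
X-\kappa W={}&N\sum_n(f_n-c_n)^2
-\frac12\sum_\beta\|C_{\beta\beta}-\hat c\|^2\nonumber\\
&-\sum_k(z_{k+1}-z_k)R_k.
\label{identity}
\end{align}
If $z$ is nondecreasing, every conductor therefore obeys
\begin{equation}
x\le\kappa w+\int d\varepsilon\sum_n(f_n-c_n)^2.
\label{dual}
\end{equation}

Next we show that $z$ is nondecreasing for the profile (\ref{profile}).
This profile is an instance of the pooling used in monotone regression
\cite{Ayer}, but we need a finer description of it. By electron-hole
symmetry we may take $0<\varepsilon<1/2$. The rungs then enter $B_m$ in
the order $\varepsilon,\varepsilon-1,\varepsilon+1,\varepsilon-2,\dots$.
The center $\bar E_m$ is $\varepsilon$ for odd $m$ and $\varepsilon-1/2$
for even $m$, and removing both ends of $B_m$ leaves $B_{m-2}$.

The drop of $f$ between adjacent rungs with midpoint $y$ is
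\begin{equation}
a(y)=\frac{\sinh(1/2\tau)}{\cosh(y/\tau)+\cosh(1/2\tau)}\le\kappa_{\max},
\end{equation}
which decreases with $|y|$. If $a_j$ is the drop across the gap added in
going from $B_j$ to $B_{j+1}$, it follows that $a_1>a_2>\cdots$. For
$m\ge2$ let $\rho_m$ be the ramp that falls linearly from $1$ on the
lowest rung of $B_m$ to $0$ on the highest, and is constant on either
side. Comparing drops gives
\begin{equation}
f=\sum_{m\ge2}b_m\rho_m,\quad b_m=(m-1)(a_{m-1}-a_m)>0,
\label{layers}
\end{equation}
with $\sum_m b_m=1$.

In Eq.~(\ref{layers}) replace each $\rho_m$ with $m<M$ by $\rho_M$ or
$\rho_{M+1}$, whichever has an index of the same parity as $m$. Call the
result $c^{[M]}$. Each replacement widens a ramp about its own center,
so $\sum_n(c^{[M]}_n-f_n)=0$, and nothing changes outside $B_{M-1}$. All
the remaining ramps are linear on $B_M$ and have their largest drop
there. The same is then true of $c^{[M]}$. Its mean on $B_M$ is
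$\bar f_M$ and it equals $f$ at $E^{(M)}$, so this largest drop is the
number $\kappa_M$ of Eq.~(\ref{kM}). In particular
$\kappa_M\le1/(M-1)$.

Furthermore $c^{[2]}=f$, and $c^{[M+1]}-c^{[M]}$ is a positive multiple
of $\rho_{M+2}-\rho_M$. The $\kappa_M$ therefore decrease from $a_1$ to
zero. For $\kappa_{M+1}\le\kappa<\kappa_M$, consider the convex
combination of $c^{[M]}$ and $c^{[M+1]}$ that has slope $-\kappa$ on
$B_M$. It equals $f$ outside $B_M$ and has mean $\bar f_M$ inside, so it
is the profile (\ref{profile}). None of its drops exceeds $\kappa$. For
$\kappa\ge\kappa_2$ the same holds with $c=f$. In all cases $z$ is
nondecreasing.

Since $z$ is constant on $B_M$ and $\sum_n(f_n-c_n)=0$,
\begin{equation}
\sum_n(f_n-c_n)^2=\sum_n\left[f_n^2-c_n^2-2\kappa E_n(c_n-f_n)\right].
\label{gap}
\end{equation}
Equation~(\ref{dual}) thus reads
$x-\kappa w\le x(\kappa)-\kappa w(\kappa)$. At $w=w(\kappa)$ this is the
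announced upper limit.

It remains to reach this limit. By Eq.~(\ref{identity}), producing the
occupations $c_n$ is not enough: all coherences between energies within
each lead must cancel too. The exchanges of Eq.~(\ref{pair}) achieve
this when the ladder is symmetric about the Fermi level, but a general
ladder is not. We use the following consequence of the solution of
Horn's problem \cite{Klyachko,KT,Fulton}. \textit{The triples of
nonincreasing $M$-tuples that are the spectra of Hermitian $M\times M$
matrices $A$, $B$ and $A+B$ form a closed convex cone.} Horn's problem
was applied to off-diagonal blocks in Ref.~\cite{FFLP}. Our use of
Eq.~(\ref{layers}) was suggested by a result on sums of uniform random
variables \cite{Mao}.

Consider one of the replacements $\rho_m\to\rho_{m'}$ made in $c^{[M]}$
or $c^{[M+1]}$. The two ramps differ only on $B_{m'-2}\subseteq B_M$. On
two rungs placed symmetrically about their common center they take the
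values $\frac12\pm s$ and $\frac12\pm s'$, with $0\le s'\le s$. In terms
of Pauli matrices, the two matrices
\begin{equation}
\tfrac12+s'\sigma_z\pm\sqrt{s^2-s'^2}\,\sigma_x
\end{equation}
both have eigenvalues $\frac12\pm s$, and their average is
$\frac12+s'\sigma_z$. Take the direct sum over these pairs and over the
unchanged rungs. It shows that $(\rho_m,\rho_m,2\rho_{m'})$, restricted
to $B_M$, lies in the cone. So does $(\rho_m,\rho_m,2\rho_m)$.

The triple $(f,f,2c)$ is a positive combination of such triples, so it
also lies in the cone. After a common change of basis, there are
therefore unitary matrices $U_\pm$ on $B_M$ such that
\begin{equation}
A_\pm=U_\pm\,\mathrm{diag}(f)\,U_\pm^\dagger,\quad
A_++A_-=2\,\mathrm{diag}(c).
\end{equation}
These conditions are polynomial, so $U_\pm$ can be chosen measurably in
$\varepsilon$. Extend $U_\pm$ by the identity outside $B_M$, and in each
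mode take
\begin{equation}
\mathsf S=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}
\begin{pmatrix}U_+&0\\0&U_-\end{pmatrix}.
\label{device}
\end{equation}
This is a half-transmitting QPC with one modulator on each input. It
exchanges at most $1/\kappa$ photons and satisfies both conditions on
$p_{ij}$. It gives $C_{LL}=C_{RR}=\hat c$ and, in each mode,
$C_{LR}=(A_+-A_-)/2$. By the parallelogram law
$X=N\sum_n(f_n^2-c_n^2)$, so Eq.~(\ref{main}) is attained.

Conversely, Eq.~(\ref{identity}) forces $C_{\beta\beta}=\hat c$ on almost
every ladder of any optimal conductor. The $l$th harmonic of the mean
current in lead $\beta$ is a sum of elements of $\Delta_{\beta\beta}$
between rungs $l$ apart. It vanishes for $l\ne0$ because $\hat c$ is
diagonal, and for $l=0$ because $\sum_n(c_n-f_n)=0$. Even the ac current
that accompanies an rf voltage is absent.

At $\kappa=\kappa_{\max}$ we have $c=f$, and Eq.~(\ref{dual}) becomes
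\begin{equation}
S_{\rm ex}\le\frac{2e^2P}{h\nu}\tanh\frac{h\nu}{4k_BT}.
\label{linear}
\end{equation}
The coefficient cannot be lowered, since Eq.~(\ref{gap}) gives
$x(\kappa)\ge\kappa w(\kappa)$. In the opposite limit $\kappa\to0$, the
profile flattens over an unbounded range and $\sum_n(f_n-c_n)^2$
diverges. Then $x(\kappa)$ diverges, and so does $w(\kappa)$ by
Eq.~(\ref{linear}). Finally $w(\kappa)$ is continuous, because $c$ is
continuous in $\kappa$ and $M\le1+1/\kappa$. It therefore takes every
positive value, and the proof is complete.

A simple envelope follows from another choice of $c$. For
$\kappa<1/4\tau$, let $E_*>0$ solve $2\kappa E_*=\tanh(E_*/2\tau)$. Put
$c_*(E)=\frac12-\kappa E$ for $|E|<E_*$ and $c_*=f$ elsewhere. As
$|c_*'|\le\kappa$, Eq.~(\ref{dual}) gives
$x\le\kappa w+\int\eta^2dE$, with $\eta=f-c_*$. With $u=E_*/2\tau$, these
lines are the tangents to the concave curve
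\begin{align}
S_{\rm env}&=\frac{2Ne^2k_BT}{h}
\left[u-\tanh u-\frac u3\tanh^2u\right],\nonumber\\
P&=\frac{8Nk_B^2T^2}{h}
\left[\int_0^uy\tanh y\,dy-\frac{u^2}{3}\tanh u\right].
\label{env}
\end{align}
Thus $S_{\rm ex}\le S_{\rm env}$ at every frequency. Since
$\int\eta^2dE\le1/12\kappa$, we also have
\begin{equation}
S_{\rm ex}\le2e^2\sqrt{NP/3h},
\label{root}
\end{equation}
which is the large-$u$ form of Eq.~(\ref{env}).

The envelope is nearly attained when $E_*\gg1$. Indeed $|\eta|$ is
concave on each half of the window $|E|<E_*$. Its sum over the rungs of
one half differs from its integral by at most $\max|\eta|$, hence by a
fraction at most $2/E_*$. Reducing $\eta$ on the heavier half by a
fraction at most $4/E_*$ then gives a sequence $v$ with zero sum. It is
nonnegative below the Fermi level and nonpositive above, so
$\sum v z\le0$ for the exact profile. Consequently
\begin{align}
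\sum(f-c)^2&\ge\sum\left[2v(f-c)-v^2\right]\ge\sum(2v\eta-v^2)\nonumber\\
&\ge(1-16/E_*^2)\sum\eta^2.
\end{align}
The exact maximum $x(\kappa)$ is thus at least a fraction $1-16/E_*^2$
of the envelope. In particular Eq.~(\ref{root}) is asymptotically exact
at high power.

We can now compare with voltage driving. For energy-independent
transmissions $D_n$, and a voltage of zero mean with sideband
probabilities $\mathcal P_l$, one has \cite{Lesovik,Pedersen}
\begin{equation}
x=\frac1N\sum_nD_n(1-D_n)\sum_l\mathcal P_l
\left[l\coth\frac{l}{2\tau}-2\tau\right].
\end{equation}
The Joule power is $w=\bar D\sum_ll^2\mathcal P_l$, where $\bar D$ is
the mean transmission. The bracket is at most $|l|$, so the
Cauchy-Schwarz inequality gives
$x\le(1-\bar D)\sqrt{\bar Dw}\le\frac23\sqrt{w/3}$. No waveform and no
set of transmissions can exceed two thirds of Eq.~(\ref{root}). For a
sine, $\mathcal P_l=J_l^2(\alpha)$ with $\alpha=eV_{ac}/h\nu$, and
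$\sum_l|l|\mathcal P_l\simeq2\alpha/\pi$ at large $\alpha$. At $D=1/2$
this gives $x\simeq\sqrt w/\pi$, which is below the maximum by the
factor $\pi/\sqrt3\simeq1.81$.

The gain is similar at the working point of Ref.~\cite{Reydellet}, where
$\nu=17.32$~GHz, $T=229$~mK, $\alpha=2.3$ and $D=1/2$. There the sine
gives $w=1.32$ and $x=0.24$, while the maximum at the same power lies
between $0.43$ and $0.45$. The upper value is Eq.~(\ref{env}) with
$u\simeq3.94$. The lower one follows from Eq.~(\ref{pair}), applied for
$0<\varepsilon<1$ to the energies $(\varepsilon-1,\varepsilon)$ with
$r=0.32$ and $(\varepsilon-2,\varepsilon+1)$ with $r=0.155$. At
unchanged conductance and absorbed power, the excess noise temperature
would rise from about $200$~mK to about $360$~mK.

The transmission law measured in Ref.~\cite{Reydellet} survives the
optimization. If the QPC in Eq.~(\ref{device}) has transmission $D$,
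then $C_{LR}=\sqrt{D(1-D)}\,(A_+-A_-)$ for any modulators, and $W$ does
not depend on $D$. The maximum over all modulations of the incoming
electrons is therefore $4D(1-D)\,x(\kappa)$.

Lastly, we allow a dc bias and unequal temperatures, since rf losses may
heat one reservoir. The thermal term to subtract from $S_I$ is now
$2k_B(T_LG_L+T_RG_R)$. We count each $E_i$ from the Fermi level of its
own lead, so that $P$ includes the power of the dc source. \textit{The
bound $S_{\rm ex}\le S_{\rm env}$ still holds, with $T=(T_L+T_R)/2$ and}
\begin{equation}
P\;\to\;P+\frac{N\pi^2k_B^2(T_L-T_R)^2}{12h}.
\label{hot}
\end{equation}
We do not claim that this extended bound is attained.

To prove it, note that Eq.~(\ref{sumrule}) remains valid and gives
$X\le\frac12\sum_i(f_i^2-C_{ii}^2)$. Take $c_*$ at the mean temperature,
and define $\Phi$ on $[0,1]$ by $\Phi(0)=0$ and
$\Phi'(c_*(E))=-\kappa E$. Then $\Phi(1)=0$ by symmetry, and
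$\Phi(y)-y^2/2$ is convex because $|c_*'|\le\kappa$. Jensen's inequality
for $C_{ii}=\sum_jp_{ij}f_j$, combined with Eq.~(\ref{balance}), yields
$X\le\sum_i[\Phi(f_i)-\Phi(C_{ii})]$. Since $\Phi(y)+\kappa Ey$ is
smallest at $y=c_*(E)$,
\begin{equation}
x-\kappa w\le\sum_\beta\int dE
\left[\Phi(f_\beta)-\Phi(c_*)+\kappa E(f_\beta-c_*)\right].
\end{equation}
For equal temperatures the right side is $\int\eta^2dE$. The integral
$\int\Phi(f_\beta)dE$ is proportional to $T_\beta$, so its sum over the
leads depends only on the mean temperature. Unequal temperatures
therefore change only the energy term, by
$\kappa\pi^2(\tau_L^2+\tau_R^2-2\tau^2)/6
=\kappa\pi^2(\tau_L-\tau_R)^2/12$. This is the shift (\ref{hot}).

In summary, Eq.~(\ref{main}) gives the largest partition noise that a
periodic drive can generate at zero bias, for any temperature, frequency
and absorbed power. A half-transmitting QPC is already an optimal
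partitioner. The gain comes from replacing the rf voltage by an
energy-selective modulation that leaves no mean current at any
frequency. The result is exact within the scattering theory of
independent electrons. The optimal modulators are established here as
unitary Floquet matrices, and a gate geometry realizing them remains to
be designed.

\end{document}
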